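\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Hausdorff}{{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spectrum}{spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Prescribing the Spectra of Sieved Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
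We determine, up to sets of Hausdorff dimension zero, which sequences of compact sets are the spectra of the successive sieves of one discrete Schr\"odinger operator. In particular, the dimensions of these spectra can be any sequence in $[0,1]$, and Cantor spectrum is not stable under sieving, which answers a question of Fillman and Luna. The examples are limit-periodic.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and Main Results}

A bounded potential $V:\bbZ\to\bbR$ defines a discrete Schr\"odinger operator $\Delta+V$ on $\ell^2(\bbZ)$, where
\begin{equation}
[\Delta\psi](n)=\psi(n-1)+\psi(n+1).
\end{equation}
For $\ell\in\bbN=\{1,2,\ldots\}$, \emph{sieving} spreads the values of $V$ over $\ell\bbZ$: we put $V^{[\ell]}(\ell k)=V(k)$ for $k\in\bbZ$, and $V^{[\ell]}(n)=0$ for $n\notin\ell\bbZ$. This paper is about the relations among the sets
\begin{equation}
\Sigma^{[\ell]}(V)=\spectrum(\Delta+V^{[\ell]}),\quad \ell\in\bbN,
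\end{equation}
the first of which is the spectrum of $\Delta+V$.

In several classes of examples, these sets resemble one another. Fillman, Gradner, and Hendricks \cite{FGH}, building on Avila \cite{Avila}, proved that all of them are Cantor sets of zero Hausdorff dimension when $V$ is a generic limit-periodic potential (a uniform limit of periodic ones); see \cite{FLim} for an extension to other word models. They are all Cantor sets of zero measure for aperiodic Boshernitzan subshifts \cite{DFG}, and $\Sigma^{[2]}(V)$ is a Cantor set for Diophantine almost Mathieu potentials \cite{HSW}. For CMV matrices, sieving just produces rescaled copies of the spectrum \cite[Example~1.6.14]{Simon}.

Fillman and Luna \cite{FL} discovered that sieving can nevertheless change the dimension. For the Fibonacci potential, they showed that $\Sigma^{[\ell]}(V)$ has dimension one for every $\ell\ge2$, whereas $\Sigma^{[1]}(V)$ has dimension strictly between zero and one. At large coupling, they also found an interval in which the dimension of $\Sigma^{[\ell]}(V)$ is positive and tends to zero as $\ell\to\infty$. All of their spectra are Cantor sets, and they asked whether Cantor spectrum is stable under sieving.

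Our first result is that the dimensions obey no constraint at all.

\begin{theorem}\label{t:dim}
For every sequence $(d_\ell)_{\ell\in\bbN}$ in $[0,1]$, there is a limit-periodic $V:\bbZ\to\bbR$ such that, for every $\ell\in\bbN$, $\Sigma^{[\ell]}(V)$ is a Cantor set and
\begin{equation}
\dim_\Hausdorff\Sigma^{[\ell]}(V)=d_\ell.
\end{equation}
\end{theorem}

The Cantor property may likewise hold or fail along any set of sieving parameters.

\begin{theorem}\label{t:cantor}
For every $S\subseteq\bbN$, there is a limit-periodic $V:\bbZ\to\bbR$ such that $\Sigma^{[\ell]}(V)\supseteq[3,4]$ for $\ell\in S$, while $\Sigma^{[\ell]}(V)$ is a Cantor set of zero Hausdorff dimension for $\ell\notin S$.
\end{theorem}

\begin{remark}\mbox{\,}
\begin{enumerate}
\item Taking $d_\ell=1/\ell$ in Theorem~\ref{t:dim} recovers both phenomena of \cite{FL} with a single potential. Now the dimension of the entire spectrum tends to zero, and no two sieves have the same dimension.
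\item The choices $S=\bbN\setminus\{1\}$ and $S=\{1\}$ in Theorem~\ref{t:cantor} show that sieving can both destroy and create Cantor spectrum. The question from \cite{FL} thus has a negative answer, even for almost-periodic potentials.
\end{enumerate}
\end{remark}

\subsection{Results for Prescribed Spectra}

Both theorems come from a description of the spectra themselves. Define polynomials in $E=\xi+\xi^{-1}$ by
\begin{equation}
t_\ell(E)=\xi^\ell+\xi^{-\ell},\qquad u_\ell(E)=\frac{\xi^\ell-\xi^{-\ell}}{\xi-\xi^{-1}}.
\end{equation}
The zero set of $u_\ell$ is $Z_\ell=\{2\cos(\pi j/\ell):1\le j\le\ell-1\}$. Consider the following curves in the half-plane $\Pi=[0,\infty)\times\bbR$:
\begin{equation}
\gamma_\ell(E)=\left(\frac1{|u_\ell(E)|},\frac{t_\ell(E)}{u_\ell(E)}\right),\quad E\in\bbR\setminus Z_\ell.
\end{equation}
Given compact (possibly empty) sets $K_\ell\subseteq\bbR$, $\ell\in\bbN$, put
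\begin{equation}\label{eq:Khat}
F=\overline{\bigcup_{m\in\bbN}\gamma_m(K_m\setminus Z_m)},\qquad \widehat K_\ell=Z_\ell\cup\gamma_\ell^{-1}(F).
\end{equation}
Each $\widehat K_\ell$ is closed and contains $K_\ell$.

By a \emph{gauge} we mean a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ that vanishes only at $0$ and satisfies
\begin{equation}\label{eq:gauge}
\lim_{t\downarrow0}h(t)\log(1/t)=0.
\end{equation}
We write $\calH^h$ for the associated Hausdorff measure. If $h(t)=(\log t)^{-2}$ for small $t$, then every $\calH^h$-null set has Hausdorff dimension zero.

\begin{theorem}\label{t:main}
Let $(K_\ell)_{\ell\in\bbN}$ be a uniformly bounded sequence of compact subsets of $\bbR$, and let $h$ be a gauge.
\begin{enumerate}
\item If $V$ is bounded and $K_\ell\subseteq\Sigma^{[\ell]}(V)$ for all $\ell$, then $\widehat K_\ell\subseteq\Sigma^{[\ell]}(V)$ for all $\ell$.
\item There is a limit-periodic $V$ such that, for all $\ell$,
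\begin{equation}
\widehat K_\ell\subseteq\Sigma^{[\ell]}(V)\quad\text{and}\quad\calH^h\big(\Sigma^{[\ell]}(V)\setminus\widehat K_\ell\big)=0.
\end{equation}
\end{enumerate}
\end{theorem}

Let us call a sequence of compact sets $(K_\ell)$ \emph{realizable} if there is a bounded $V$ with
\begin{equation}
K_\ell\subseteq\Sigma^{[\ell]}(V)\quad\text{and}\quad\dim_\Hausdorff\big(\Sigma^{[\ell]}(V)\setminus K_\ell\big)=0\quad\text{for all }\ell.
\end{equation}
By Theorem~\ref{t:main}, \emph{$(K_\ell)$ is realizable if and only if it is uniformly bounded and $\dim_\Hausdorff(\widehat K_\ell\setminus K_\ell)=0$ for all $\ell$}, and then $V$ may be taken limit-periodic. This criterion behaves quite differently outside and inside the free spectrum.

\begin{theorem}\label{t:inout}\mbox{\,}
\begin{enumerate}
\item Let $(K_\ell)$ be a uniformly bounded sequence of compact sets with $K_\ell\cap(-2,2)=\emptyset$ for all but finitely many $\ell$. Then $(K_\ell)$ is realizable by a limit-periodic potential.
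\item Let $V$ be bounded, and let $I\subseteq[-2,2]$ be a nondegenerate interval. If $I\subseteq\Sigma^{[\ell]}(V)$ for infinitely many $\ell$, then $I\subseteq\Sigma^{[\ell]}(V)$ for every $\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{\,}
\begin{enumerate}
\item Theorem~\ref{t:main} fails if $h(t)=1/\log(1/t)$ is allowed. Indeed, the integrated density of states is log-H\"older continuous \cite{CS}, so every limit-periodic spectrum has positive $\calH^h$-measure for this $h$, while $\widehat K_\ell$ is finite if all $K_m$ are empty. Compare \cite{GK}.
\item For a single operator, limit-periodic potentials with gapless spectrum go back to P\"oschel \cite{Poschel}. When all $K_\ell$ are empty, Theorem~\ref{t:main} gives examples of the kind found in \cite{FGH}. The difficulty here is to make some spectra thick while others remain thin.
\item We start from a periodic background with thin spectrum, obtained by the method of \cite{Avila,DFL,FGH}, and create the prescribed energies as eigenvalues of defects. As such an eigenvalue moves through a continuum, the unwanted eigenvalues of the defect would normally move too, and sweep out intervals. The main step, Proposition~\ref{p:pin}, holds them fixed. It rests on linear independence of squared eigenfunctions, a classical tool of inverse spectral theory \cite{PT}, which we need for eigenfunctions of different operators.
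\end{enumerate}
\end{remark}

\section{Decimation Formalism}

All sieves of $V$ can be read off from one subset of $\Pi$. For $z=(a,e)\in\Pi$, define
\begin{equation}
\rho(V,z)=\dist\big(e,\spectrum(a\Delta+V)\big),\qquad \calS(V)=\{z\in\Pi:\rho(V,z)=0\}.
\end{equation}
For $X\subseteq\Pi$, write $\rho_X(V)=\sup_{z\in X}\rho(V,z)$, with $\rho_\emptyset=0$. Distances to the empty set are infinite. Since $\rho(V,z)$ is the infimum of $\|(a\Delta+V-e)\psi\|$ over finitely supported unit vectors $\psi$, we have
\begin{equation}\label{eq:lip}
|\rho(V,z)-\rho(V',z')|\le\|V-V'\|_\infty+d(z,z'),
\end{equation}
where $d(z,z')=2|a-a'|+|e-e'|$. In particular, $\calS(V)$ is closed. In the same way, $\dist(E,\Sigma^{[\ell]}(V))$ is $1$-Lipschitz in $V$. Testing on finitely supported vectors and using \eqref{eq:lip}, we also get
\begin{equation}\label{eq:usc}
\limsup_{k\to\infty}\rho_X(V_k)\le\rho_X(V)\quad\text{if $X$ is compact and $V_k\to V$ pointwise}.
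\end{equation}

We use basic facts freely: an energy with a nonzero bounded solution lies in the spectrum, eigenvalues of $a\Delta+V$ are simple when $a>0$, and Floquet theory applies when $V$ is periodic. See \cite{DF1,DF2} for these, and \cite{Kato} for perturbation theory.

The next reduction is familiar in transfer matrix form from the mosaic model \cite{WXYZZ}; the polynomials $t_\ell$ and $u_\ell$ also appear in the trace computations of \cite{FL}.

\begin{prop}\label{p:decim}
For every bounded $V$ and $\ell\in\bbN$, we have $\Sigma^{[\ell]}(V)=Z_\ell\cup\gamma_\ell^{-1}(\calS(V))$. Moreover,
\begin{equation}\label{eq:hyp}
e^2-4a^2=E^2-4\quad\text{whenever }(a,e)=\gamma_\ell(E).
\end{equation}
\end{prop}

\begin{proof}
The identity \eqref{eq:hyp} restates $t_\ell^2-4=(E^2-4)u_\ell^2$. If $E=2\cos(\pi j/\ell)\in Z_\ell$, then $\sin(\pi jn/\ell)$ is a nonzero bounded solution of the free equation that vanishes on $\ell\bbZ$, so $E\in\Sigma^{[\ell]}(V)$.

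Let $E\notin Z_\ell$. The compression of $\Delta+V^{[\ell]}$ to $\ell^2(\bbZ\setminus\ell\bbZ)$ is a direct sum of free blocks of size $\ell-1$, so its spectrum is $Z_\ell$. Hence $\Delta+V^{[\ell]}-E$ is invertible if and only if its Schur complement on $\ell^2(\ell\bbZ)$ is. The sequence $\psi$ with $\psi(\ell k)=\phi(k)$ that solves $\Delta\psi=E\psi$ off $\ell\bbZ$ is
\[
\psi(\ell k+j)=\frac{u_{\ell-j}\phi(k)+u_j\phi(k+1)}{u_\ell},\quad 0\le j\le\ell.
\]
Since $Eu_\ell-2u_{\ell-1}=t_\ell$, this yields
\[
[(\Delta+V^{[\ell]}-E)\psi](\ell k)=\Big[\Big(\frac1{u_\ell}\Delta+V-\frac{t_\ell}{u_\ell}\Big)\phi\Big](k),
\]
which identifies the Schur complement. Finally, conjugation by $(-1)^k$ reverses the sign of $\Delta$ and fixes $V$.
\end{proof}

Call $F\subseteq\Pi$ a \emph{target} if it is closed and $|e^2-4a^2|\le C_F$ on $F$ for some constant $C_F$. By \eqref{eq:hyp}, the set $F$ in \eqref{eq:Khat} is a target when $(K_\ell)$ is uniformly bounded. For any target, $F\cap\{a\le A\}$ is compact, and
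\begin{equation}\label{eq:start}
\rho_F(0)=\sup_F\,(|e|-2a)_+\le\sqrt{C_F}.
\end{equation}

To control the part of $F$ on which $a$ is large, we work in the set $\calP_0$ of periodic potentials of mean zero. These are exactly the potentials $(2-\Delta)g$ with $g$ real and periodic, because $2-\Delta$ is symmetric on $p$-periodic sequences and its kernel consists of the constants.

\begin{lemma}\label{l:large}
Let $F$ be a target and $V=(2-\Delta)g$, where $g$ is real and bounded. If $z=(a,e)\in F$ and $a>2\|g\|_\infty$, then
\[
\rho(V,z)\le\frac{8\|g\|_\infty^2+C_F}{a}.
\]
\end{lemma}

\begin{proof}
The bounded positive sequence $\psi=1+g/a$ satisfies
\[
(a\Delta+V-2a)\psi=\frac{Vg}{a}=\frac{Vg}{a+g}\,\psi.
\]
Thus $(a,2a)\in\calS(V-Vg/(a+g))$. As $\|V\|_\infty\le4\|g\|_\infty$, we get $\rho(V,(a,2a))\le8\|g\|_\infty^2/a$. The same bound holds for $\rho(V,(a,-2a))=\rho(-V,(a,2a))$. Since $\big||e|-2a\big|\le C_F/(2a)$, the claim follows from \eqref{eq:lip}.
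\end{proof}

We will glue potentials by means of a standard localization estimate.

\begin{lemma}\label{l:local}
Let $\Lambda\subseteq\bbR$ be closed, $\ell,L\in\bbN$, and $V$ bounded. Suppose that on each interval of $L$ sites, $V$ agrees with some bounded $W$ such that $\Sigma^{[\ell]}(W)\subseteq\Lambda$. Then $\dist(E,\Lambda)\le\sqrt{8/L}$ for all $E\in\Sigma^{[\ell]}(V)$.
\end{lemma}

\begin{proof}
Put $H=\Delta+V^{[\ell]}$, and let $\chi_k$ be $L^{-1/2}$ times the indicator function of $[k,k+L)$. On this interval, $V^{[\ell]}$ agrees with some $W^{[\ell]}$ as in the hypothesis. So, for $\psi\in\ell^2(\bbZ)$,
\[
\dist(E,\Lambda)\|\chi_k\psi\|\le\|(H-E)\chi_k\psi\|\le\|\chi_k(H-E)\psi\|+\|[\Delta,\chi_k]\psi\|.
\]
We have $\sum_k\chi_k(n)^2=1$ and $\sum_k(\chi_k(n\pm1)-\chi_k(n))^2=2/L$. Taking $\ell^2$ norms in $k$ gives
\[
\dist(E,\Lambda)\|\psi\|\le\|(H-E)\psi\|+2\sqrt{2/L}\,\|\psi\|.
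\]
Now let $\psi$ run through a Weyl sequence.
\end{proof}

Lastly, for $z=(a,e)$ with $a>0$ and a $p$-periodic potential $V$, we write
\begin{equation}
\tau_p(V,z)=\tr Y(s_{p-1})\cdots Y(s_0),\qquad Y(s)=\begin{bmatrix}s&-1\\1&0\end{bmatrix},\quad s_n=\frac{e-V(n)}a.
\end{equation}
By Floquet theory, $z\in\calS(V)$ if and only if $|\tau_p(V,z)|\le2$.

\section{Thin Spectrum}

Fix a gauge $h$. For $X\subseteq\bbR$, let $\calH^h_\infty(X)$ be the infimum of $\sum h(|I_j|)$ over countable covers of $X$ by open intervals. If $\calH^h_\infty(X)=0$, then $\calH^h(X)=0$. If $\calH^h_\infty(X)<s$, then $X$ lies in an open set $G$ with $\calH^h_\infty(G)<s$.

The following proposition is a variant of the constructions in \cite{Avila,DFL,FGH}. We give a proof because we must preserve the mean.

\begin{prop}\label{p:thin}
Let $V\in\calP_0$, $\ell\in\bbN$, and $\eps,s>0$, and let $T\subseteq\bbR\setminus Z_\ell$ be compact. There is $B\in\calP_0$ with $\|B-V\|_\infty<\eps$ and $\calH^h_\infty(\Sigma^{[\ell]}(B)\cap T)<s$.
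\end{prop}

\begin{proof}
We may assume $T\neq\emptyset$.

{\bf (i) Opening a gap.} Let $E\in T$ and $z=\gamma_\ell(E)$, and let $p$ be a period of $V$. We claim that $E\notin\Sigma^{[\ell]}(V')$ for some periodic $V'$ arbitrarily close to $V$. The polynomial $c\mapsto\tau_p(V+c,z)$ is nonconstant. Hence there are arbitrarily small $c$ for which its value either lies outside $[-2,2]$ or equals $2\cos(\pi j/q)$ with integers $0<j<q$. In the first case, take $V'=V+c$.

In the second case, the transfer matrix of $V+c$ over $pq\ge2$ sites is $\pm I$. Change $V+c$ in a $pq$-periodic way so that $s_0$ becomes $s_0-\alpha$ and $s_{pq-1}$ becomes $s_{pq-1}+\alpha$, where $\alpha\neq0$ is small. That transfer matrix becomes
\[
\pm\begin{bmatrix}1&\alpha\\0&1\end{bmatrix}\begin{bmatrix}1&0\\\alpha&1\end{bmatrix},
\]
whose trace is $\pm(2+\alpha^2)$. The claim follows from Proposition~\ref{p:decim}.
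\medskip

{\bf (ii) Concatenation.} By compactness, there are $\kappa>0$ and periodic potentials $B_1,\ldots,B_m$ with $\|B_i-V\|_\infty<\eps$ such that each $E\in T$ satisfies $\dist(E,\Sigma^{[\ell]}(B_i))\ge\kappa$ for some $i$. Put $B_{m+i}=2V-B_i$, and let $p$ now be a common period of $V$ and all the $B_i$. For large $N$, let $B$ be the $2mNp$-periodic potential that agrees with $B_i$ on $[(i-1)Np,iNp)$ for $1\le i\le2m$. Then $B\in\calP_0$ and $\|B-V\|_\infty<\eps$.
\medskip

{\bf (iii) Covering the spectrum.} The potential $B^{[\ell]}$ has period $q=2mNp\ell$ and agrees with $B_i^{[\ell]}$ on $J_i=[(i-1)Np\ell,iNp\ell)$. Let $n_i$ be a site nearest the center of $J_i$, and let $H_i$ be the restriction of $\Delta+B^{[\ell]}$ to the sites $n_i<n<n_i+q$.

Given $E\in\Sigma^{[\ell]}(B)\cap T$, choose $i$ as in (ii) and a Floquet solution $\psi$ at energy $E$, so that $|\psi|$ is $q$-periodic. Normalize it by $\max|\psi|=1$. The vector $(\Delta+B_i^{[\ell]}-E)(\chi_{J_i}\psi)$ is bounded by $1$ and is supported on four sites at the ends of $J_i$. The Combes--Thomas estimate \cite[Chapter~10]{AW} says that at distance at least $\kappa$ from the spectrum, the Green function of a discrete Schr\"odinger operator obeys $|G(n,n')|\le Ce^{-c|n-n'|}$, with $C,c>0$ depending only on $\kappa$. Consequently,
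\[
|\psi(n_i)|=|\psi(n_i+q)|\le C'e^{-c'N},
\]
with $C',c'>0$ independent of $E$ and $N$. For large $N$, the restriction of $\psi$ to $n_i<n<n_i+q$ therefore has norm at least one, and $\dist(E,\spectrum H_i)\le2C'e^{-c'N}$.

The matrices $H_1,\ldots,H_m$ have fewer than $mq$ eigenvalues in total, so
\[
\calH^h_\infty(\Sigma^{[\ell]}(B)\cap T)\le mq\,h(5C'e^{-c'N}).
\]
Since $q=O(N)$, this tends to zero by \eqref{eq:gauge}.
\end{proof}

\section{Pinning of Eigenvalues and Consequences}

Call a bounded potential $W$ \emph{rich} if the following holds for some $p$: for a dense set of $U$ in some nonempty open set of $p$-periodic potentials, there are $k_n\to+\infty$ with $W(\cdot+k_n)\to U$ pointwise. Changing finitely many values does not affect richness.

Every $p$-periodic $B$ is a uniform limit of rich potentials. Indeed, list a countable dense subset of a small ball of $p$-periodic potentials about $B$, repeating each element infinitely often. Divide $[0,\infty)$ into consecutive blocks of lengths $2p,4p,6p,\ldots$. Let $W$ agree with the $n$th listed potential on the $n$th block, and with $B$ on the negative integers.

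\begin{lemma}\label{l:indep}
Let $W$ be rich, and let $z_j=(a_j,e_j)$, $1\le j\le m$, be distinct points with $a_j>0$. If $\psi_j$ is a nonzero real solution of $(a_j\Delta+W-e_j)\psi_j=0$, then $\psi_1^2,\ldots,\psi_m^2$ are linearly independent on every half-line $[N,\infty)$.
\end{lemma}

\begin{proof}
Take $p$ from the definition of richness, and view $\tau_j(U)=\tau_p(U,z_j)$ as a polynomial in the $p$ values of $U$. At the constant potential $c$,
\[
\tau_j(c)=t_p\Big(\frac{e_j-c}{a_j}\Big)=(-a_j)^{-p}\big(c^p-pe_jc^{p-1}+\cdots\big).
\]
So the polynomials $\tau_j^2$ are nonconstant and pairwise distinct. We can therefore choose a $p$-periodic $U$ and $k_n\to+\infty$ such that $W(\cdot+k_n)\to U$ pointwise and the numbers $\tau_j(U)^2$ are distinct and different from $0$ and $4$. Write $\tau_j(U)=\mu_j+\mu_j^{-1}$. As $\mu_j^2+\mu_j^{-2}=\tau_j(U)^2-2$, the $2m+1$ numbers $1,\mu_1^{\pm2},\ldots,\mu_m^{\pm2}$ are distinct.

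Suppose that $\sum c_j\psi_j^2=0$ on $[N,\infty)$. After discarding indices, we may assume that all $c_j\ne0$. Let
\[
M_n=\max_j\big(|\psi_j(k_n)|+|\psi_j(k_n+1)|\big)>0.
\]
Along a subsequence, $\psi_j(\cdot+k_n)/M_n$ converges pointwise for each $j$ to a solution $\phi_j$ of $(a_j\Delta+U-e_j)\phi_j=0$. The $\phi_j$ are not all zero, and $\sum c_j\phi_j^2=0$ on $\bbZ$.

Decompose $\phi_j=\phi_j^++\phi_j^-$ with $\phi_j^\pm(\cdot+p)=\mu_j^{\pm1}\phi_j^\pm$. Then
\[
\sum_jc_j(\phi_j^+)^2+\sum_jc_j(\phi_j^-)^2+2\sum_jc_j\phi_j^+\phi_j^-=0.
\]
Translation by $p$ multiplies $(\phi_j^\pm)^2$ by $\mu_j^{\pm2}$ and fixes the last sum. Since these multipliers are distinct, every $\phi_j^\pm$ vanishes, which is a contradiction.
\end{proof}

We can now move one eigenvalue while keeping the others in place. The point of the next proposition is that $P$ does not depend on $z$.

\begin{prop}\label{p:pin}
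Let $B$ be periodic, $\ell\in\bbN$, and $0<\eta<\eps$. Let $Q\subseteq\bbR$ be compact with $\dist(Q,\Sigma^{[\ell]}(B))>\eta$, and let $z_0\in\Pi\setminus\gamma_\ell(Q)$ satisfy $\eta\le\rho(B,z_0)<2\eps$. Then there is a finite set $P$ such that, for every $z\in\Pi$ sufficiently close to $z_0$, some potential $W$ satisfies:
\begin{itemize}
\item[(a)] $\|W-B\|_\infty<4\eps$, and $|W(n)-B(n)|\le\eta$ for all but finitely many $n$;
\item[(b)] $z\in\calS(W)$;
\item[(c)] $\Sigma^{[\ell]}(W)\cap Q\subseteq P$.
\end{itemize}
\end{prop}

\begin{proof}
Note that $Q\cap Z_\ell=\emptyset$, since $Z_\ell\subseteq\Sigma^{[\ell]}(B)$. Write $z_0=(a_0,e_0)$, and choose a rich $W_0$ with $\|W_0-B\|_\infty\le\eta/2$. Then
\begin{equation}\label{eq:W0}
\Sigma^{[\ell]}(W_0)\cap Q=\emptyset,\qquad 0<\rho(W_0,z_0)<3\eps.
\end{equation}

{\bf (i) Creating an eigenvalue.} We first find $W_1$ such that $W_1-W_0$ is finitely supported, $\|W_1-W_0\|_\infty<3\eps$, and $e_0$ is a simple eigenvalue of $a_0\Delta+W_1$.

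If $a_0=0$, then $W_0$ omits the value $e_0$, and $|W_0(n_*)-e_0|<3\eps$ for some $n_*$. Replace $W_0(n_*)$ by $e_0$. The eigenfunction is $\delta_{n_*}$.

If $a_0>0$, we use the Birman--Schwinger principle. The operator $X=(e_0-a_0\Delta-W_0)^{-1}$ has norm greater than $1/(3\eps)$. So does $\chi X\chi$, if $\chi$ is the indicator function of a sufficiently large finite interval centered at $0$. This self-adjoint finite-rank operator has an eigenvector $\phi=\chi\phi$ whose eigenvalue $\kappa$ satisfies $|\kappa|>1/(3\eps)$. For $\psi=X\phi\ne0$, we have
\[
(e_0-a_0\Delta-W_0)\psi=\phi=\kappa^{-1}\chi\psi,
\]
so we may take $W_1=W_0+\kappa^{-1}\chi$.

In both cases, $e_0$ is isolated in $\spectrum(a_0\Delta+W_1)$, by \eqref{eq:W0} and invariance of the essential spectrum under finite-rank perturbations.
\medskip

{\bf (ii) The unwanted eigenvalues.} For the same reason, $P=\Sigma^{[\ell]}(W_1)\cap Q$ is a finite set of isolated simple eigenvalues of $\Delta+W_1^{[\ell]}$. Let $z_j=(a_j,e_j)$, $1\le j\le m$, be the distinct points of $\gamma_\ell(P)$. They differ from $z_0$ and have $a_j>0$. By Proposition~\ref{p:decim}, they lie in $\calS(W_1)\setminus\calS(W_0)$. Thus, for every $0\le j\le m$, $e_j$ is an isolated simple eigenvalue of $a_j\Delta+W_1$. Let $\psi_j$ be a real normalized eigenfunction.

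The sequences $\psi_0^2,\ldots,\psi_m^2$ are linearly independent. If $a_0>0$, this is Lemma~\ref{l:indep} for the rich potential $W_1$. If $a_0=0$, apply that lemma to $\psi_1,\ldots,\psi_m$ on $[n_*+1,\infty)$, where $\psi_0$ vanishes. Hence there are sites $n_0,\ldots,n_m$ for which the matrix $(\psi_j(n_k)^2)_{j,k=0}^m$ is invertible.
\medskip

{\bf (iii) Pinning.} For $y\in\bbR^{m+1}$, let $W_y'=W_1+\sum_ky_k\delta_{n_k}$. For $(a,y)$ near $(a_0,0)$, let $f_0(a,y)$ be the eigenvalue of $a\Delta+W_y'$ near $e_0$. For $1\le j\le m$, let $f_j(y)$ be the eigenvalue of $a_j\Delta+W_y'$ near $e_j$. These functions are real analytic, and $\partial f_j/\partial y_k=\psi_j(n_k)^2$ at $(a_0,0)$. By the implicit function theorem, the system
\begin{equation}\label{eq:pin}
f_0(a,y)=e,\qquad f_j(y)=e_j\quad(1\le j\le m)
\end{equation}
has a solution $y=y(z)$ for all $z=(a,e)$ near $z_0$, with $y(z)\to0$ as $z\to z_0$.

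Put $W=W'_{y(z)}$. Then (b) holds, and so does (a) if $z$ is close to $z_0$. For (c), surround the points of $P$ by disjoint closed intervals, each of which meets $\Sigma^{[\ell]}(W_1)$ only at its center. When $y(z)$ is small, these intervals cover $\Sigma^{[\ell]}(W)\cap Q$. Each of them contains exactly one point of $\Sigma^{[\ell]}(W)$, because the associated spectral projection still has rank one. But $P\subseteq\Sigma^{[\ell]}(W)$ by \eqref{eq:pin} and Proposition~\ref{p:decim}, so that point is the center. This proves (c).
\end{proof}

Gluing these defects gives the inductive step. Here it is essential that $G$ and $r$ are chosen before $\delta$.

\begin{prop}\label{p:step}
Let $F$ be a target, $\ell\in\bbN$, and $\eps,s>0$. Let $T\subseteq\bbR$ be a compact set disjoint from $Z_\ell\cup\gamma_\ell^{-1}(F)$, and let $V\in\calP_0$ satisfy $\rho_F(V)<\eps$. There are $r>0$ and an open set $G$ with $\calH^h_\infty(G)<s$ such that, for every $\delta>0$, some $V'\in\calP_0$ satisfies
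\begin{equation}\label{eq:step}
\|V'-V\|_\infty\le5\eps,\qquad\rho_F(V')\le\delta,\qquad\dist\big(T\setminus G,\Sigma^{[\ell]}(V')\big)\ge r.
\end{equation}
\end{prop}

\begin{proof}
{\bf\boldmath (i) Choice of $G$ and $r$.} Take $B$ from Proposition~\ref{p:thin}, with period $p$, and an open set $G_0\supseteq\Sigma^{[\ell]}(B)\cap T$ with $\calH^h_\infty(G_0)<s$. Note that $\rho_F(B)<2\eps$. The compact set $T\setminus G_0$ misses the closed set $\Sigma^{[\ell]}(B)\cup Z_\ell\cup\gamma_\ell^{-1}(F)$, so it has a compact neighborhood $Q$ that also misses this set. Choose $0<\eta<\eps$ with $\dist(Q,\Sigma^{[\ell]}(B))>\eta$.

By Lemma~\ref{l:large}, the set $F_0=\{z\in F:\rho(B,z)\ge\eta\}$ is compact. Proposition~\ref{p:pin} applies at each of its points. Passing to a finite subcover, we obtain one finite set $P$ and, for each $z\in F_0$, a potential $W_z$ satisfying (a)--(c). For $z\in F\setminus F_0$, the same properties hold for $W_z=B+c$ with a suitable constant $c$ of modulus $\rho(B,z)<\eta$. Setting $\Lambda=P\cup\overline{\bbR\setminus Q}$, we have
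\begin{equation}\label{eq:Lambda}
\Sigma^{[\ell]}(W)\subseteq\Lambda\quad\text{if $W$ is a translate of some $W_z$, or if }\|W-B\|_\infty\le\eta.
\end{equation}
Add small open intervals about the points of $P$ to $G_0$, obtaining an open set $G$ with $\calH^h_\infty(G)<s$. The compact set $T\setminus G$ misses $\Lambda$. Choose $r>0$ with $\dist(T\setminus G,\Lambda)\ge2r$, and $L_0\in\bbN$ with $\sqrt{8/L_0}\le r$.
\medskip

{\bf (ii) A finite string of defects.} Let $\delta>0$. By Lemma~\ref{l:large}, there is $A>0$ such that $\rho(B,z)\le\delta/2$ on $F\cap\{a\ge A\}$. Choose $z_i=(a_i,e_i)\in F$, $1\le i\le m$, forming a $\delta/4$-net of $F\cap\{a\le A\}$ in the metric $d$. Choose finitely supported unit vectors $\phi_i$ with
\[
\|(a_i\Delta+W_{z_i}-e_i)\phi_i\|\le\delta/4.
\]
Let $[-L_1,L_1]$ contain the supports of all the $\phi_i$, and all sites at which some $|W_{z_i}-B|$ exceeds $\eta$. Put $L=L_1+L_0$, and pick $n_i\in p\bbZ$ so that the blocks $n_i+[-L,L]$ are disjoint. Define
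\[
D_0(n_i+n)=W_{z_i}(n)-B(n)\quad\text{for }|n|\le L,
\]
and let $D_0$ vanish off the blocks. On the $i$th block, $B+D_0$ equals $W_{z_i}(\cdot-n_i)$.

Let $g_0$ be the solution of $(2-\Delta)g_0=D_0$ that vanishes near $-\infty$. It is affine near $+\infty$. Fix a smooth function $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
g(n)=\zeta(n/R)g_0(n),\qquad D=(2-\Delta)g.
\]
Both are finitely supported. For large $R$, the difference $D-D_0$ is supported to the right of all the blocks. It is uniformly $O(1/R)$, as is the second derivative of $x\mapsto\zeta(x/R)(\alpha+\beta x)$ on $[R-1,\infty)$ for fixed $\alpha,\beta$. Fix $R$ so that $\|D-D_0\|_\infty\le\eta$.

We claim that
\begin{equation}\label{eq:BD}
\rho_F(B+D)\le\delta/2.
\end{equation}
The test vector $\phi_i(\cdot-n_i)$ gives $\rho(B+D,z_i)\le\delta/4$, which settles the case $a\le A$ by \eqref{eq:lip}. For $a\ge A$, the spectrum of $a\Delta+B$ is purely essential, so $\rho(B+D,z)\le\rho(B,z)\le\delta/2$.
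\medskip

{\bf (iii) Periodization.} Fix a finite interval containing the blocks and the supports of $g$ and $D$. For $M\in p\bbN$ larger than its length, let
\[
V_M=B+\sum_{k\in\bbZ}D(\cdot-kM).
\]
Then $\|V_M-B\|_\infty\le4\eps$, and hence $\|V_M-V\|_\infty\le5\eps$.

Write $B=(2-\Delta)g_B$ with $g_B$ $p$-periodic. Then $V_M=(2-\Delta)g_M$, where $g_M=g_B+\sum_kg(\cdot-kM)$ is periodic and $\|g_M\|_\infty\le\|g_B\|_\infty+\|g\|_\infty$. Thus $V_M\in\calP_0$, and Lemma~\ref{l:large} provides $A'$, independent of $M$, such that $\rho(V_M,z)\le\delta$ on $F\cap\{a\ge A'\}$. Since $V_M\to B+D$ pointwise, \eqref{eq:usc} and \eqref{eq:BD} give the same bound on the compact set $F\cap\{a\le A'\}$ when $M$ is large. Take $V'=V_M$ for such an $M$.

Finally, consider an interval of $L_0$ sites. If it meets some $kM+n_i+[-L_1,L_1]$, then it lies in $kM+n_i+[-L,L]$, where $V'$ agrees with a translate of $W_{z_i}$. Otherwise $|V'-B|\le\eta$ on the interval. By \eqref{eq:Lambda} and Lemma~\ref{l:local}, every point of $\Sigma^{[\ell]}(V')$ is within $r$ of $\Lambda$. This gives the last inequality in \eqref{eq:step}.
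\end{proof}

We are ready to prove the results stated in the introduction.

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
If $K_m\subseteq\Sigma^{[m]}(V)$ for all $m$, then Proposition~\ref{p:decim} and closedness of $\calS(V)$ give $F\subseteq\calS(V)$. Using that proposition again, we get $\widehat K_\ell\subseteq\Sigma^{[\ell]}(V)$, which is part (1).

For part (2), the complement of $\widehat K_\ell$ is the union of the compact sets
\[
T_{\ell,n}=\{E\in[-n,n]:\dist(E,\widehat K_\ell)\ge1/n\},\quad n\in\bbN.
\]
Let $(\ell_k,T_k)_{k\ge0}$ be a sequence in which each pair $(\ell,T_{\ell,n})$ occurs infinitely often. Start with $V_0=0$ and $\eps_0>\rho_F(0)$, which is possible by \eqref{eq:start}.

Given $V_k\in\calP_0$ with $\rho_F(V_k)<\eps_k$, apply Proposition~\ref{p:step} to $\ell_k$, $T_k$, $V_k$, $\eps_k$, and $s=1/(k+1)$ to obtain $G_k$ and $r_k$. Set
\[
\eps_{k+1}=\min\{\eps_k/2,\,r_k/20\},
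\]
and let $V_{k+1}$ be the potential $V'$ corresponding to $\delta=\eps_{k+1}/2$.

The $V_k$ converge uniformly to a limit-periodic $V$, and $\|V-V_{k+1}\|_\infty\le10\eps_{k+1}\le r_k/2$. By \eqref{eq:lip}, $\rho_F(V)=0$, so $\widehat K_\ell\subseteq\Sigma^{[\ell]}(V)$ for all $\ell$. By \eqref{eq:step}, $\Sigma^{[\ell_k]}(V)\cap T_k\subseteq G_k$ for every $k$. Since $\calH^h_\infty(G_k)\to0$ and each pair recurs infinitely often, $\Sigma^{[\ell]}(V)\cap T_{\ell,n}$ is $\calH^h$-null for all $\ell$ and $n$. Taking the union over $n$ finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:inout}}]
For part (1), it suffices by Theorem~\ref{t:main} to show that each $\widehat K_m\setminus K_m$ is countable. Every set $\gamma_\ell(K_\ell\setminus Z_\ell)$ is closed, because the first coordinate of $\gamma_\ell$ tends to infinity at $Z_\ell$. Since $|u_\ell(E)|\ge\ell$ for $|E|\ge2$, all but finitely many of these sets lie in $\{a\le1/\ell\}$. Thus the closure in \eqref{eq:Khat} adds only points with $a=0$, and these are on none of the curves.

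So, if $E\in\widehat K_m\setminus(K_m\cup Z_m)$, then $\gamma_m(E)=\gamma_\ell(E')$ for some $\ell$ and $E'\in K_\ell\setminus Z_\ell$. By \eqref{eq:hyp}, $E'=\pm E$. If $\ell\ne m$, then $u_\ell(E)^2=u_m(E)^2$, which has finitely many solutions since the degrees differ. If $\ell=m$, then $E'=-E$, and $t_m(E)=0$ because $t_m/u_m$ is odd. Altogether there are countably many possibilities for $E$.

For part (2), fix $m$, and let $E=2\cos\theta$, $0<\theta<\pi$, be an interior point of $I$ outside $Z_m$. Choose $\theta_\ell$ with $|\theta_\ell-\theta|\le\pi/\ell$ and $\ell\theta_\ell\equiv m\theta \pmod{2\pi}$. For large $\ell$, the energy $E_\ell=2\cos\theta_\ell$ lies in $I\setminus Z_\ell$, and
\[
\gamma_\ell(E_\ell)=\left(\frac{\sin\theta_\ell}{|\sin m\theta|},\frac{2\cos m\theta\,\sin\theta_\ell}{\sin m\theta}\right)\longrightarrow\gamma_m(E).
\]
Infinitely many of these points belong to the closed set $\calS(V)$, so $E\in\Sigma^{[m]}(V)$ by Proposition~\ref{p:decim}. Such energies $E$ are dense in $I$.
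\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:dim}}]
Choose nowhere dense compact sets $K_\ell\subseteq[3,4]$ with $\dim_\Hausdorff K_\ell=d_\ell$, and let $V$ be given by Theorem~\ref{t:inout}(1). Then $\dim_\Hausdorff\Sigma^{[\ell]}(V)=d_\ell$. If $\Sigma^{[\ell]}(V)$ contained an interval, then so would the zero-dimensional set $\Sigma^{[\ell]}(V)\setminus K_\ell$, which is impossible. Moreover, $V^{[\ell]}$ is limit-periodic, and the spectrum of an almost-periodic Schr\"odinger operator has no isolated points \cite{Pastur,DF1}. Hence $\Sigma^{[\ell]}(V)$ is a Cantor set.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:cantor}}]
Apply Theorem~\ref{t:inout}(1) with $K_\ell=[3,4]$ for $\ell\in S$ and $K_\ell=\emptyset$ for $\ell\notin S$. In the latter case, $\Sigma^{[\ell]}(V)$ has dimension zero and no isolated points, so it is a Cantor set.
\end{proof}

\end{document}
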